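\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
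\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\Got}{Got}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\init}{in}

\title[Secant varieties as linear sections]{Secant varieties of smooth varieties as ideal-theoretic linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth variety $X\subseteq\p^N$ and large $d$, Buczy\'nski, Ginensky, and Landsberg proved that the secant variety $\sigma_r(v_dX)$ is, as a set, the section of $\sigma_r(v_d\p^N)$ by the span of $v_dX$. They expected this to be an equality of ideals. We prove the equality of ideals in every dimension and for every $r$ once $d\ge Ce$, where $e$ bounds the degrees of the equations of $X$ and $C$ depends only on $r$ and $N$. Next, we prove an ideal-theoretic form of the border Comon conjecture for tensors whose order is large compared with the border rank. It follows that the Eisenbud--Koh--Stillman conjecture, which fails in higher dimension, holds for all smooth varieties when matrices are replaced by tensors of an order depending only on $r$. Finally, we give a singular surface for which the linear section has the expected support but is not reduced.
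\end{abstract}
\maketitle

\section{Introduction}

Let $X\subseteq\p^N$ be a complex projective variety with homogeneous ideal $I(X)$. Its $r$-th secant variety is
\[
\sigma_r(X):=\overline{\bigcup_{p_i\in X}\langle p_1,\dots,p_r\rangle}.
\]
We study the equations of $\sigma_r(v_dX)$, where $v_d$ is the $d$-th Veronese embedding, and more generally those of the secant variety $\sigma_r(X,L)$ of the embedding by a very ample line bundle $L$.

In 1970, Mumford \cite{Mum70} observed that $v_dX$ is a linear section of $v_d\p^N$ for large $d$, and is therefore defined by quadrics. In 1988, Eisenbud, Koh, and Stillman \cite{EKS88} conjectured that, for sufficiently positive $L_1,L_2$ on a curve, the ideal of $\sigma_r(X,L_1\otimes L_2)$ is generated by the $(r+1)$-minors of the multiplication matrix
\begin{equation}\label{eq:matrix}
H^0(L_1)\otimes H^0(L_2)\longrightarrow H^0(L_1\otimes L_2).
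\end{equation}
Eisenbud asked the same question in any dimension (see \cite[Question 1.5]{BGL13} and \cite[Conjecture 1.2]{SS11}). In 2013, Buczy\'nski, Ginensky, and Landsberg \cite[Theorem 1.1]{BGL13} reduced its set-theoretic version for Veronese re-embeddings of smooth varieties to the case of projective space. They proved that
\[
\sigma_r(v_dX)=\bigl(\sigma_r(v_d\p^N)\cap\langle v_dX\rangle\bigr)_{\mathrm{red}}
\quad\text{for } d\ge r-1+\Got(X),
\]
where $\Got(X)$ is the Gotzmann number of the Hilbert polynomial of $X$. This was extended to arbitrary fields in \cite{BJ17}. Directly after their theorem, they stated the expectation that it holds for ideals.

\begin{problem}[{\cite[Section 1.1]{BGL13}}]\label{problem}
Let $X\subseteq\p^N$ be a smooth variety. Show that for large $d$,
\begin{equation}\label{eq:main}
I(\sigma_r(v_dX))=I(\sigma_r(v_d\p^N))+I(\langle v_dX\rangle).
\end{equation}
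\end{problem}

The minors of \eqref{eq:matrix} come from $\p^N$, so \eqref{eq:main} holds whenever they generate the ideal. Building on \cite{ENP20,CLPS25}, Agostini and Park \cite{AP25} proved in 2025 that they do so when $\dim X\le2$ or $r\le2$. Choi and Park \cite{CP26} then made the case $r=2$ effective. This approach cannot work in general. By Buczy\'nska and Buczy\'nski \cite{BB14}, the minors do not even define $\sigma_r(v_dX)$ as a set when, for instance, $\dim X\ge6$, $r\ge14$, and $d$ is large. Sam \cite{Sam17} showed that $I(\sigma_r(v_dX))$ is generated in degrees bounded independently of $d$, but its generators are unknown.

Our first result solves Problem \ref{problem}.

\begin{thmintro}[Ideal-theoretic equations of $\sigma_r(v_dX)$]\label{A}
There is a constant $C=C(r,N)$ with the following property. If a smooth variety $X\subseteq\p^N$ is defined scheme-theoretically by forms of degree at most $e$, then \eqref{eq:main} holds for all $d\ge Ce$.
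\end{thmintro}

The linear growth in $e$ is optimal, since \eqref{eq:main} fails for a hypersurface of degree $e$ when $2r\le d<e$. It is also strong enough to cover the whole range of \cite{BGL13} in most cases.

\begin{corintro}\label{B}
Let $X\subseteq\p^N$ be a smooth variety of degree at least $4C(r,N)$ that is not a hypersurface in its linear span. Then \eqref{eq:main} holds for all $d\ge r-1+\Got(X)$.
\end{corintro}

The constant $C$ comes from Higman's lemma, and we do not make it explicit. For hypersurfaces, and for the finitely many families of degree less than $4C$, we do not decide whether \eqref{eq:main} holds in the range $r-1+\Got(X)\le d<Ce$.

The Veronese variety is in turn a linear section of a Segre variety. The border Comon conjecture is the corresponding set-theoretic statement for their secant varieties. It is discussed together with Problem \ref{problem} in \cite{BGL13}; see \cite{Sei18,MV24} for cases where it is known. For $r=2$, it holds for ideals by the work of Raicu \cite{Rai12}. We prove it for ideals and for every $r$ when the order is large.

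\begin{thmintro}\label{C}
There is a constant $k(r)$ such that, for every finite-dimensional vector space $V$ and every $d>k(r)$, restriction to symmetric tensors maps $I(\sigma_r(\Seg(\p V^{\times d})))$ onto $I(\sigma_r(v_d\p V))$.
\end{thmintro}

We now come back to Eisenbud's question. The $(r+1)$-minors are the equations of border rank at most $r$ for tensors of order two. The answer becomes positive if one allows a higher order.

\begin{thmintro}\label{D}
Let $X$ be a smooth projective variety and let $d>k(r)$. If $L_1,\dots,L_d$ are sufficiently ample and $L=L_1\otimes\dots\otimes L_d$, then $I(\sigma_r(X,L))$ is generated by the equations of tensors of border rank at most $r$, evaluated on the multiplication tensor
\[
H^0(L_1)\otimes\dots\otimes H^0(L_d)\longrightarrow H^0(L).
\]
\end{thmintro}

For singular varieties, the set-theoretic equality can fail \cite{BGL13}. We show that reducedness is a separate issue.

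\begin{thmintro}\label{E}
There is a surface $X\subseteq\p^4$ with one singular point such that, for all large $d$, the scheme $\sigma_2(v_d\p^4)\cap\langle v_dX\rangle$ is supported on $\sigma_2(v_dX)$ but is not reduced.
\end{thmintro}

To prove Theorem \ref{A}, we view an equation of degree $q$ as a form on $X^q$ vanishing on the tuples with at most $r$ distinct points. There is no local obstruction to extending such a form to $(\p^N)^q$. The global obstructions are annihilated by a power of the Jacobian minors of $X$, as we see by truncating a formal retraction of $\p^N$ onto $X$. The main point is that this power depends neither on $q$ nor on $X$.

Section \ref{sec:prelim} collects preliminaries. Theorem \ref{A} is proved in Section \ref{sec:main}, and Theorem \ref{C} in Section \ref{sec:segre}. We deduce Corollary \ref{B} and Theorem \ref{D} in Section \ref{sec:app}, and construct the surface of Theorem \ref{E} in Section \ref{sec:sing}.

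\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, varieties are reduced and irreducible, and $r\ge1$ is fixed. Our conventions are the following.
\begin{itemize}
\item We write $\p^N=\p V$ and $S=\Sym V^*$.
\item The ring $R_q:=S^{\otimes q}$ is $\mathbb{Z}^q$-graded, with blocks of variables $x_1,\dots,x_q$. A \emph{form} in $R_q$ is a multihomogeneous element.
\item An integer $t$, used as a multidegree or a twist, stands for $(t,\dots,t)$.
\item A sheaf is \emph{acyclic} if it has no higher cohomology.
\item Fix an ample line bundle $H$. A statement holds for \emph{sufficiently ample} line bundles if, for some $t$, it holds for all $H^t\otimes B$ with $B$ nef.
\end{itemize}

\subsection{Polarization}

\begin{definition}
For a variety $X\subseteq\p^N$, let $\Delta_q(X)\subseteq X^q$ be the reduced subscheme of tuples having at most $r$ distinct entries. Let $J_q(X)\subseteq R_q$ be the ideal generated by the forms vanishing on $\Delta_q(X)$, and put $J_q:=J_q(\p^N)$.
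\end{definition}

Thus $\Delta_q(X)$ is a union of diagonals of dimension at most $r\dim X$. A map $\pi:\{1,\dots,q\}\to\{1,\dots,r\}$ gives a substitution $\mu_\pi:R_q\to R_r$, $x_i\mapsto x_{\pi(i)}$. A form lies in $J_q$ if and only if every $\mu_\pi$ kills it. The next lemma is classical (cf.\ \cite{LM04}).

\begin{lemma}\label{polar}
Let $Z\subseteq\p(W^*)$ be a variety. Then $I(\sigma_r(Z))_q$ is the image under $W^{\otimes q}\to\Sym^qW$ of the space of multilinear forms vanishing on $\Delta_q(Z)$.
\end{lemma}
\begin{proof}
This space is stable under the symmetric group, so its image is identified with the subspace of its symmetric elements. Let $F$ be a symmetric multilinear form, and put $z=\sum_{j=1}^r\tau_jz_j$ with the $z_j$ in the cone over $Z$. The coefficients of $F(z,\dots,z)$ as a polynomial in $\tau$ are nonzero multiples of the values $F(z_{\pi(1)},\dots,z_{\pi(q)})$.
\end{proof}

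\subsection{Vanishing theorems}

\begin{theorem}[{\cite[Proposition 1]{BEL91}}]\label{BEL}
Let $X\subseteq\p^N$ be a smooth variety of codimension $c$, defined scheme-theoretically by forms of degree at most $e$. Then $\cI_X(t)$ is acyclic for $t\ge ce-N$.
\end{theorem}

In this situation, let $\fa$ be the ideal sheaf of $X^q$ in $(\p^N)^q$. By the K\"unneth formula,
\begin{equation}\label{eq:a}
\fa(t_1,\dots,t_q)\text{ is acyclic whenever all }t_i\ge ce.
\end{equation}
We also use Fujita's theorem \cite[Theorem 1.4.35]{Laz04}: for a coherent sheaf $\cF$ on a projective scheme, $\cF\otimes L$ is acyclic for all sufficiently ample $L$.

\subsection{Resolutions of $J_q(X)$}
The bounds below are independent of $q$. The first half of the proof is the finiteness argument for symmetric ideals due to Cohen \cite{Coh67}, Aschenbrenner--Hillar \cite{AH07}, and Hillar--Sullivant \cite{HS12}.

\begin{proposition}\label{uniform}
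For a variety $X\subseteq\p^N$, there is an integer $m\ge1$ with the following property. For all $q$ and $j$, the $j$-th term of the minimal free resolution of $R_q/J_q(X)$ is a sum of modules $R_q(-s_1,\dots,-s_q)$ with
\[
0\le s_i\le m\quad\text{and}\quad s_1+\dots+s_q\le jm.
\]
In particular, the ideal sheaf of $\Delta_q(X)$ in $(\p^N)^q$ becomes acyclic after any twist $(t_1,\dots,t_q)$ with all $t_i\ge m$.
\end{proposition}
\begin{proof}
Order the variables first by block and then within each block, and use the resulting lexicographic monomial order. An increasing injection $\iota:\{1,\dots,p\}\to\{1,\dots,q\}$ induces a map $R_p\to R_q$. It preserves this order and sends $J_p(X)$ into $J_q(X)$, so it sends $\init J_p(X)$ into $\init J_q(X)$.

View a monomial of $R_q$ as a word of length $q$ over $\mathbb{N}^{N+1}$, and write $u\preceq u'$ if some $\iota(u)$ divides $u'$. By the lemmas of Dickson and Higman \cite{Hig52}, this is a well-quasi-order. Hence the set of all monomials of all the ideals $\init J_q(X)$ has finitely many minimal elements. If $m_1\ge1$ bounds their degrees, then every $\init J_q(X)$ is generated in degree at most $m_1$.

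The shifts in the $j$-th term of the Taylor resolution of $R_q/\init J_q(X)$ are least common multiples of $j$ generators. Such a monomial has total degree at most $jm_1$, and each of its exponents is at most $m_1$. Multigraded Betti numbers can only increase on passing to an initial ideal, so $m=(N+1)m_1$ works. For the last statement, the twisted ideal sheaf has a finite left resolution by acyclic sheaves.
\end{proof}

\section{Ideal-theoretic equations of $\sigma_r(v_dX)$}\label{sec:main}

In this section $X\subseteq\p^N$ is a smooth variety of dimension $n$ and codimension $c\ge1$, defined scheme-theoretically by forms of degree at most $e$. Fix $q$ and write
\[
\Delta:=\Delta_q(\p^N),\qquad \cK:=\fa\cdot\cO_\Delta .
\]
Let $m$ be the constant of Proposition \ref{uniform} for the variety $\p^N$, and set
\[
\omega:=rN,\qquad a:=1+\omega^2m,\qquad t_0:=m+ce.
\]
Note that $\dim\Delta\le\omega$, and that $m$, $\omega$, and $a$ depend only on $r$ and $N$. We start with the local picture.

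\begin{lemma}\label{local}
\leavevmode
\begin{enumerate}
\item The sheaf $\cK$ is the ideal of the reduced subscheme $\Delta_q(X)\subseteq\Delta$.
\item For $1\le j\le\omega$ and $h\ge1$, the natural map of Tor sheaves
\[
\Tor_j(\cO_\Delta,\cO/\fa^{h+\omega m})\longrightarrow\Tor_j(\cO_\Delta,\cO/\fa^{h})
\]
on $(\p^N)^q$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $X$ is a linear space $\Lambda=\{z_1=\dots=z_c=0\}$. Let $\fz\subseteq R_q$ be generated by the $z$-variables of all blocks. If $F\in J_q(\Lambda)$ is a form, then every $\mu_\pi$ kills $F|_{z=0}$. Therefore
\begin{equation}\label{eq:linear}
J_q(\Lambda)=J_q+\fz,
\end{equation}
which gives (1).

The ideal $J_q$ is homogeneous for the total degree in the $z$-variables, so its minimal resolution is also graded by the $z$-degree. By Proposition \ref{uniform}, the generators of the $j$-th term have $z$-degree between $0$ and $jm$. Hence $\Tor_j(R_q/J_q,R_q/\fz^h)$ lives in $z$-degrees less than $h+jm$. On the other hand, for $j\ge1$,
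\[
\Tor_j(R_q/J_q,R_q/\fz^{h+\omega m})\subseteq\Tor_{j-1}(R_q/J_q,\fz^{h+\omega m})
\]
lives in $z$-degrees at least $h+\omega m$. This gives (2).

In general, both statements can be checked in the analytic local ring at a point $(p_1,\dots,p_q)\in X^q$. Take $\Lambda$ of dimension $n$, and choose $p_i'\in\Lambda$ with $p_i'=p_j'$ exactly when $p_i=p_j$. Since $X$ is smooth, there is a biholomorphism $\phi$ between neighborhoods of these two finite sets that takes $p_i$ to $p_i'$ and $X$ to $\Lambda$. As $\phi$ is injective, $\phi\times\dots\times\phi$ preserves $\Delta$, and it takes $X^q$ to $\Lambda^q$. So we are reduced to the linear case.
\end{proof}

The obstructions to \eqref{eq:main} lie in the groups
\[
T^0_t:=\operatorname{coker}\bigl(H^0(\fa(t))\to H^0(\cK(t))\bigr),\qquad
T^i_t:=H^i(\cK(t))\quad(i\ge1).
\]
We first show that classes vanishing to order $a$ along $X^q$ do not contribute.

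\begin{lemma}\label{thick}
For $t\ge t_0$ and $i\ge0$, the natural map $H^i(\cK^a(t))\to T^i_t$ is zero.
\end{lemma}
\begin{proof}
Let $\cF_\bullet\to\cO_\Delta$ be the sheafified minimal resolution of $R_q/J_q$, so that $\cF_0=\cO$. For $h\ge1$, consider the bounded complex
\[
\cD_h:=[\,\cdots\to\fa^h\cF_1\to\fa^h\cF_0\to\cK^h\,]
\]
with $\cK^h$ in cohomological degree $0$. It is a subcomplex of the exact complex $[\cF_\bullet\to\cO_\Delta]$. Passing to the quotient shows that its only cohomology sheaves are
\[
\mathcal{H}^{-j}(\cD_h)=\Tor_j(\cO_\Delta,\cO/\fa^h),\qquad j\ge1.
\]
These are supported on $\Delta$. So for $i\ge0$, the hypercohomology spectral sequence gives a functorial filtration of $\mathbb{H}^i(\cD_h(t))$ with $\omega$ graded pieces, which are subquotients of $H^{i+j}(\mathcal{H}^{-j}(\cD_h)(t))$ for $1\le j\le\omega$. By Lemma \ref{local}(2), the inclusion $\cD_{h+\omega m}\subseteq\cD_h$ induces zero on each piece. Composing $\omega$ such inclusions, we find that
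\[
\mathbb{H}^i(\cD_a(t))\longrightarrow\mathbb{H}^i(\cD_1(t))
\]
is zero. By the exact sequence
\[
\mathbb{H}^i(\fa\cF_\bullet(t))\longrightarrow H^i(\cK(t))\longrightarrow\mathbb{H}^i(\cD_1(t)),
\]
the image of $H^i(\cK^a(t))$ in $H^i(\cK(t))$ comes from $\mathbb{H}^i(\fa\cF_\bullet(t))$.

All terms of $\fa\cF_\bullet(t)$ are acyclic, by \eqref{eq:a} and Proposition \ref{uniform}. Thus $\mathbb{H}^i(\fa\cF_\bullet(t))$ vanishes for $i>0$, and it is a quotient of $H^0(\fa(t))$ for $i=0$.
\end{proof}

From now on assume $e\ge2$, and put $b:=2ac(e-1)$, so that $b\ge e$. Choose $f_1,\dots,f_c\in I(X)_e$ and coordinates $y_0,\dots,y_n,z_1,\dots,z_c$ on $\p^N$ such that
\[
\delta:=\det(\partial f_j/\partial z_k)\notin I(X).
\]
We call $\gamma:=\prod_{i=1}^q\delta(x_i)^{2a}\in(R_q)_b$ a \emph{Jacobian form}.

\begin{lemma}\label{operator}
For every Jacobian form $\gamma$ and every $t$, there is a $\CC$-linear map of sheaves $\Psi:\cO(t)\to\cO(t+b)$ on $(\p^N)^q$ such that
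\begin{enumerate}
\item $\Psi-\gamma$ takes values in $\fa(t+b)$,
\item $\Psi(\cI_\Delta(t))\subseteq\cI_\Delta(t+b)$, and
\item $\Psi(\fa(t))\subseteq\fa^a(t+b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differentials of $y_0,\dots,y_n,f_1,\dots,f_c$ form a basis of the module of differentials of $S[1/\delta]$. Let $\theta_j=\partial/\partial f_j$ be the corresponding derivations. They commute, they have degree $-e$, and each $\delta\theta_j$ has polynomial coefficients. In multi-index notation, set
\[
D_k:=\sum_{|\nu|=k}\frac{(-f)^\nu}{\nu!}\,\theta^\nu,\qquad
\mathbf{D}_k:=\sum_{k_1+\dots+k_q=k}D_{k_1}\otimes\dots\otimes D_{k_q}.
\]
The $D_k$ are the terms of the Taylor series of the retraction onto $\{f=0\}$ that keeps $y$ fixed. These operators preserve degrees and extend to rational functions. We have $\mathbf{D}_0=\mathrm{id}$, and the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
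\mathbf{D}_k(uv)=\sum_{i=0}^k\mathbf{D}_i(u)\,\mathbf{D}_{k-i}(v).
\end{equation}
By induction on $|\nu|$, the differential operator $\delta^{2|\nu|}\theta^\nu$ has polynomial coefficients. Hence, with $g=\prod_i\delta(x_i)$, the operator $g^{2k}\mathbf{D}_k$ has coefficients in the $k$-th power of the ideal of $R_q$ generated by the $f_j(x_i)$. Define
\[
\Psi:=\gamma\sum_{k=0}^{a-1}\mathbf{D}_k .
\]
This is a differential operator of multidegree $b$ with polynomial coefficients. It acts on every localization of $R_q$, so it defines a map of sheaves, and (1) holds.

By \eqref{eq:leibniz}, we have $\mu_\pi\mathbf{D}_k=\mathbf{D}_k\mu_\pi$ for every $\pi$. So $g^{2k}\mathbf{D}_k(F)\in J_q$ for every form $F\in J_q$. Applying \eqref{eq:leibniz} to a local section $F\cdot(1/G)$ of $\cI_\Delta(t)$ gives (2).

Since $X^q$ is smooth and irreducible, its generic point is the only associated point of $\cO/\fa^a$. So it suffices to check (3) there. At that point $g$ is invertible and $\fa$ is generated by the elements $\varphi=f_j(x_i)$. We have $\mathbf{D}_1\varphi=-\varphi$, and $\mathbf{D}_k\varphi=0$ for $k\ge2$. By \eqref{eq:leibniz}, the sum telescopes:
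\[
\sum_{k=0}^{a-1}\mathbf{D}_k(\varphi u)=\varphi\,\mathbf{D}_{a-1}(u)\in\fa^a.\qedhere
\]
\end{proof}

\begin{lemma}\label{kill}
Let $\Gamma\subseteq(R_q)_b$ be spanned by $H^0(\fa(b))$ and the Jacobian forms. Then $\Gamma$ has no base points on $(\p^N)^q$, and the multiplication $\Gamma\otimes T^i_t\to T^i_{t+b}$ is zero for $i\ge0$ and $t\ge t_0$.
\end{lemma}
\begin{proof}
As $b\ge e$, there are no base points outside $X^q$. At a point $(p_1,\dots,p_q)\in X^q$, general $f_j$ and general coordinates give $\delta(p_i)\ne0$ for all $i$, because $X$ is smooth and $I(X)_e$ generates $\cI_X(e)$.

If $\gamma$ is a Jacobian form, take $\Psi$ from Lemma \ref{operator}. If $\gamma\in H^0(\fa(b))$, take $\Psi=0$, which has the same three properties. In both cases we obtain maps of sheaves of abelian groups
\[
\Psi:\cK(t)\to\cK^a(t+b),\qquad\Psi-\gamma:\cO_\Delta(t)\to\cK(t+b).
\]
For $\xi\in H^i(\cK(t))$, write $\gamma\xi=\Psi\xi-(\Psi-\gamma)\xi$. The first term is zero in $T^i_{t+b}$ by Lemma \ref{thick}. For the second term we use Proposition \ref{uniform}. If $i>0$, it comes from $H^i(\cO_\Delta(t))=0$. If $i=0$, then $\xi$ is the restriction of a form $F$, and $(\Psi-\gamma)F\in H^0(\fa(t+b))$.
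\end{proof}

It remains to pass from annihilation to vanishing, in the manner familiar from regularity bounds by cohomological annihilators \cite{NS94}. Set
\[
C(r,N):=m+N+2aN(2\omega+1).
\]

\begin{theorem}\label{multilinear}
Let $e\ge1$ and $d\ge C(r,N)\,e$. Then for every $q$,
\[
J_q(X)_d=(J_q)_d+H^0(\fa(d)).
\]
\end{theorem}
\begin{proof}
The case $e=1$ is \eqref{eq:linear}, so let $e\ge2$. We claim that
\[
T^i_t=0\quad\text{for}\quad t\ge t_0+(2(\omega-i)+1)b.
\]
We use descending induction on $i$. For $i>\omega$, the group vanishes for every $t$. Let $0\le i\le\omega$. Since $\Gamma$ has no base points, the Koszul complex
\[
\cdots\to\textstyle\bigwedge^2\Gamma\otimes\cK(t-2b)\to\Gamma\otimes\cK(t-b)\to\cK(t)\to0
\]
is exact. For $j\ge1$ we have $j+1\le2j$, so $H^{i+j}(\cK(t-(j+1)b))=0$ by induction. Hence $\Gamma\otimes H^i(\cK(t-b))\to H^i(\cK(t))$ is surjective. As $t-b\ge t_0$, the claim follows from Lemma \ref{kill}.

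In particular $T^0_d=0$. Let $F\in J_q(X)_d$. By Lemma \ref{local}(1), its restriction to $\Delta$ lies in $H^0(\cK(d))$. So it agrees on $\Delta$ with some $G\in H^0(\fa(d))$, and $F-G\in J_q$. The reverse inclusion is clear.
\end{proof}

\begin{thmA}
If a smooth variety $X\subseteq\p^N$ is defined scheme-theoretically by forms of degree at most $e$, then \eqref{eq:main} holds for all $d\ge C(r,N)\,e$.
\end{thmA}
\begin{proof}
We may assume $X\ne\p^N$. Apply the map $S_d^{\otimes q}\to\Sym^qS_d$ to Theorem \ref{multilinear}. By Lemma \ref{polar}, the images of $J_q(X)_d$ and $(J_q)_d$ are $I(\sigma_r(v_dX))_q$ and $I(\sigma_r(v_d\p^N))_q$. The space $H^0(\fa(d))$ is the kernel of $S_d^{\otimes q}\to(S_d/I(X)_d)^{\otimes q}$, so its image is $I(\langle v_dX\rangle)_q$.
\end{proof}

\section{Lifting equations to Segre varieties}\label{sec:segre}

\begin{definition}
A form $G\in(R_q)_d$ is \emph{liftable} if there is a multilinear form $\widetilde G$ in a $q\times d$ array of vectors $y_{ij}\in V$ such that
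\begin{itemize}
\item $\widetilde G$ vanishes whenever the array has at most $r$ distinct rows, and
\item $\widetilde G$ becomes $G$ under the substitution $y_{ij}=x_i$.
\end{itemize}
\end{definition}

The first condition survives if we enlarge the array and multiply $\widetilde G$ by any multilinear form in the new entries. Consequently, if a form of multidegree $(d,\dots,d)$ is divisible by a liftable form in some of its blocks, then it is liftable.

The next lemma uses the polar form, or blossom, of a polynomial on an affine space \cite{Ram89}.

\begin{lemma}\label{blossom}
Let $G\in J_q$ have multidegree $(s_1,\dots,s_q)$ and total degree $w$. Then $G\cdot\prod_i\ell(x_i)^{w-s_i}$ is liftable for every nonzero $\ell\in V^*$.
\end{lemma}
\begin{proof}
For a $q\times w$ array of vectors with $\ell(y_{ij})=1$, let $\widetilde G(y)$ be $1/w!$ times the coefficient of $\tau_1\cdots\tau_w$ in
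\[
G\Bigl(\sum_j\tau_jy_{1j},\ \dots,\ \sum_j\tau_jy_{qj}\Bigr).
\]
This has degree at most one in each $y_{ij}$. Homogenizing with the $\ell(y_{ij})$ therefore extends it to a multilinear form, and both conditions can be checked where all $\ell(y_{ij})=1$. If the array has at most $r$ distinct rows, then the arguments of $G$ take at most $r$ values, so $\widetilde G(y)=0$. If $y_{ij}=x_i$, then the displayed expression is $(\sum_j\tau_j)^wG(x)$, so $\widetilde G(y)=G(x)$.
\end{proof}

\begin{proposition}\label{lift}
There is a constant $k=k(r)$ with the following property. For all $V$, all $q$, and all $d\ge k$, the space $(J_q)_d$ is spanned by multiples of liftable forms of multidegree $(k,\dots,k)$ in at most $k$ of the blocks.
\end{proposition}
\begin{proof}
First let $\dim V=r+1$, and take $m$ from Proposition \ref{uniform} for $\p V$. The forms $\prod_{i=1}^p\ell(x_i)^m$ with $\ell\in V^*$ have no common zero on $(\p V)^p$. So there is $u\ge r+1$ such that, for every $p\le m$, the ideal they generate contains $(R_p)_u$. Put $k=u+m$.

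The ideal $J_q$ is generated by forms $G$ of total degree $w\le m$. Such a form involves $p\le m$ blocks, and it lies in $J_p$ as a form in those blocks. Let $(s_1,\dots,s_p)$ be its multidegree. As $k-s_i\ge u$, each multiple of $G$ in $(R_p)_k$ is a sum of multiples of forms $G\cdot\prod_i\ell(x_i)^m$. It is liftable by Lemma \ref{blossom}. This settles the case $\dim V=r+1$.

Now let $V$ vary, and let $J'\subseteq(J_q)_d$ be the span in the statement. Both are subfunctors of the polynomial functor $V^*\mapsto(\Sym^dV^*)^{\otimes q}$. In $(V^*)^{\otimes qd}$, the isotypic components with more than $r$ rows are spanned by tensors that are alternating in some $r+1$ positions. If two of these positions lie in one block, the image of the tensor in $(R_q)_d$ is zero. Otherwise it is a sum of multiples of determinants $\det(\ell_\alpha(x_{i_\beta}))$ of size $r+1$. Such a determinant is liftable of multidegree $(1,\dots,1)$, so the image lies in $J'$.

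Hence $(J_q)_d/J'$ is a sum of Schur functors with at most $r$ rows. It vanishes on a space of dimension $r+1$, so it is zero.
\end{proof}

\begin{thmC}
For every $V$ and every $d>k(r)$, restriction to symmetric tensors maps $I(\sigma_r(\Seg(\p V^{\times d})))$ onto $I(\sigma_r(v_d\p V))$.
\end{thmC}
\begin{proof}
By Proposition \ref{lift}, every $G\in(J_q)_d$ is liftable. A lift $\widetilde G$ is an element of $((V^*)^{\otimes d})^{\otimes q}$ vanishing on $\Delta_q(\Seg(\p V^{\times d}))$. Now apply Lemma \ref{polar} to both varieties.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The Gotzmann range}
The Hilbert polynomial of $X$ has a unique expression $\sum_{i=1}^s\binom{t+a_i-i+1}{a_i}$ with $a_1\ge\dots\ge a_s\ge0$, and $\Got(X)=s$.

\begin{corB}
Let $X\subseteq\p^N$ be a smooth variety of degree $D\ge4C(r,N)$ that is not a hypersurface in its linear span. Then \eqref{eq:main} holds for all $d\ge r-1+\Got(X)$.
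\end{corB}
\begin{proof}
A general curve section $Y$ of $X$ is smooth, irreducible, and not planar. By Castelnuovo's bound, its genus $g$ is at most $(D-2)^2/4$. Taking a general hyperplane section deletes the terms with $a_i=0$ and lowers the other $a_i$ by one. Therefore
\[
\Got(X)\ge\Got(Y)=D+\binom{D-1}{2}-g\ge\frac{D^2}{4}\ge C(r,N)\,D.
\]
A smooth variety of degree $D$ is defined scheme-theoretically by forms of degree $D$ \cite{Mum70}, so Theorem \ref{A} applies.
\end{proof}

\subsection{Multiplication tensors}
Let $X\subseteq\p V$ be a smooth variety of dimension $n\ge1$, and put $H=\cO_X(1)$ and $k=k(r)$. Let $\cI$ be the ideal sheaf of $\Delta_q(X)$ in $X^q$. For a line bundle $L$, write
\[
J_q(X,L):=H^0(\cI\otimes L^{\boxtimes q})\subseteq H^0(L)^{\otimes q}.
\]

\begin{lemma}\label{ample}
If $L$ is sufficiently ample, then for every $q$ the space $J_q(X,L)$ is spanned, up to permuting the factors, by elements $(G\cdot F)\otimes F'$. Here $G\in(R_p)_k$ is liftable, $p\le k$, $F\in H^0(L\otimes H^{-k})^{\otimes p}$, and $F'\in H^0(L)^{\otimes(q-p)}$.
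\end{lemma}
\begin{proof}
By Proposition \ref{uniform} and \eqref{eq:a}, there is $m'$, independent of $q$, such that $\cI(t_1,\dots,t_q)$ and $\fa(t_1,\dots,t_q)$ are acyclic when all $t_i\ge m'$. Choose $\rho\ge1$ such that $\cO_X$ is $\rho$-regular. Fix $t\ge\max(k,m'+n\rho)$ in the range of Theorem \ref{multilinear}. Then $H^0(\cI(t))$ is the restriction of $(J_q)_t$ for every $q$.

If a sheaf $\cF$ on $X$ is $0$-regular, then $H^0(\cF)\otimes\cO_X\to\cF$ is surjective and its kernel is $\rho$-regular. This follows from Mumford's regularity theorem and the long exact sequence (cf.\ \cite{Ara04}). By Fujita's theorem, $L\otimes H^{-t}$ is $0$-regular for sufficiently ample $L$. Iterating, we get an exact sequence of vector bundles
\[
0\to K\to\mathcal{W}_n\to\dots\to\mathcal{W}_0\to L\to0,\qquad\mathcal{W}_j=W_j\otimes H^{t-j\rho},
\]
where the $W_j$ are vector spaces and $W_0=H^0(L\otimes H^{-t})$. Since $\operatorname{Ext}^{n+1}(L,K)=0$, the map $\mathcal{W}_\bullet\to L$ has a section in the derived category. The same is then true of $\cI\otimes\mathcal{W}_\bullet^{\boxtimes q}\to\cI\otimes L^{\boxtimes q}$. All terms of the source are acyclic, so its $\mathbb{H}^0$ is a quotient of the sections of its degree zero term. It follows that
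\[
H^0(\cI(t))\otimes W_0^{\otimes q}\longrightarrow J_q(X,L)
\]
is surjective. We conclude by applying Proposition \ref{lift} to $(J_q)_t$.
\end{proof}

We also need the following case of \cite[Lemma 2.3(4)]{AP25}.

\begin{lemma}\label{products}
Fix $p$. If $A$ and $B$ are sufficiently ample, then $H^0(A\otimes B)^{\otimes p}$ is spanned by the products $s^{\otimes p}\cdot F$ with $s\in H^0(A)$ and $F\in H^0(B)^{\otimes p}$.
\end{lemma}
\begin{proof}
Let $\eta:X^p\to X^{(p)}$ be the quotient by the symmetric group. The bundles $A^{\boxtimes p}$ and $B^{\boxtimes p}$ descend to sufficiently ample line bundles $A'$ and $B'$, and $H^0(A')$ is spanned by the $s^{\otimes p}$. Apply Fujita's theorem on $X^{(p)}\times X^{(p)}$ to the kernel of the restriction of $\cO\boxtimes\eta_*\cO$ to the diagonal. It shows that
\[
H^0(A')\otimes H^0(\eta_*\cO\otimes B')\to H^0(\eta_*\cO\otimes A'\otimes B')
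\]
is surjective, which is the assertion.
\end{proof}

\begin{thmD}
Let $X$ be a smooth projective variety and let $d>k(r)$. If $L_1,\dots,L_d$ are sufficiently ample and $L=L_1\otimes\dots\otimes L_d$, then $I(\sigma_r(X,L))$ is generated by the equations of tensors of border rank at most $r$, evaluated on the multiplication tensor $\bigotimes_jH^0(L_j)\to H^0(L)$.
\end{thmD}
\begin{proof}
The case of a point is trivial. Consider multilinear forms in a $q\times d$ array of vectors $y_{ij}\in H^0(L_j)^*$ that vanish whenever the array has at most $r$ distinct rows. By Lemma \ref{polar}, we must show that multiplication maps these forms onto $J_q(X,L)$. The map $\bigotimes_jH^0(L_j)\to H^0(L)$ is surjective by Lemma \ref{products} with $p=1$. So by Lemma \ref{ample}, it is enough to treat the elements $G\cdot F\in J_p(X,L)$ with $p\le k$.

By repeated use of Lemma \ref{products}, we may assume that
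\[
F=s_1^{\otimes p}\cdots s_k^{\otimes p}\cdot F_0,
\]
where $s_j\in H^0(L_j\otimes H^{-1})$ and $F_0$ is the image of a multilinear form $\widetilde F_0$ in the $y_{ij}$ with $j>k$. This is where $d>k$ is used. Multiplication by $s_j$ has a transpose $s_j^*:H^0(L_j)^*\to V$. If $\widetilde G$ is a lift of $G$, then
\[
\widetilde G\bigl((s_j^*y_{ij})_{i\le p,\,j\le k}\bigr)\cdot\widetilde F_0
\]
vanishes on arrays with at most $r$ distinct rows, and it maps to $G\cdot F$.
\end{proof}

\section{A singular surface with a nonreduced linear section}\label{sec:sing}

Smoothness was used in Lemma \ref{local} to compare $X$ with a linear space. The following example shows that it cannot be replaced by the set-theoretic equality. The nonreducedness is detected by counting secant lines through a general point.

\begin{example}\label{cone}
A general rational curve in $\p^3$ has maximal rank \cite{Hir81}. Let $Y$ be such a curve of degree $33$. Since
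\[
h^0(\cO_{\p^3}(11))=364=h^0(\cO_Y(11)),
\]
the ideal $I(Y)$ has no nonzero elements of degree less than $12$. Let $\widehat Y\subseteq\A^4$ be the affine cone over $Y$, let $X\subseteq\p^4$ be its closure, and put
\[
Z:=\sigma_2(v_d\p^4)\cap\langle v_dX\rangle,\qquad d\ge\Got(X)+1.
\]

We first find the support of $Z$. The secant lines of $Y$ fill $\p^3$, so a general vector of $\A^4$ is a difference of two points of $\widehat Y$. Scaling these points and taking limits, we see that every length two subscheme at the vertex is a limit of pairs of distinct points of $X$. The same holds at smooth points, so $\Hilb^2(X)$ is irreducible. By \cite[Lemma 1.2]{BGL13}, every length two subscheme $\xi\subseteq\p^4$ satisfies
\[
\langle v_d\xi\rangle\cap\langle v_dX\rangle=\langle v_d(\xi\cap X)\rangle.
\]
Hence $Z_{\mathrm{red}}=\sigma_2(v_dX)$.

Suppose that $Z$ is reduced. As $d\ge3$, the variety $U=\sigma_2(v_d\p^4)\setminus v_d\p^4$ is isomorphic to an open subset of the bundle of secant lines over $\Hilb^2(\p^4)$ \cite[Lemma 1.1]{Ull16}. The map $U\to\Hilb^2(\p^4)$ is smooth and surjective. The preimage of $\Hilb^2(X)$ is a closed subscheme of $Z\cap U$ with the same support. So it is reduced, and so is $\Hilb^2(X)$.

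Send a triple $(x,t,v)\in\A^4\times\A^1\times(\A^4\setminus0)$ to the subscheme $\{x+sv\mid s(s-t)=0\}$. This map to $\Hilb^2(\p^4)$ is flat, having equidimensional fibers between smooth varieties, and it is smooth where $t\ne0$. Hence the preimage of the integral scheme $\Hilb^2(X)$ is reduced. As we are in characteristic zero, so is its fiber $B\subseteq\A^5$ over a general $v$. The ideal of $B$ is generated by
\[
f(x)\quad\text{and}\quad\frac{f(x+tv)-f(x)}{t}\qquad\text{for homogeneous }f\in I(Y).
\]
These are homogeneous in $(x,t)$ of degree at least $11$. So the Hilbert function of $B$ in degree $10$ is $\binom{14}{4}=1001$.

On the other hand, $[v]\in\p^3$ lies on no tangent line of $Y$, and on the lines joining exactly $\binom{32}{2}=496$ pairs of points of $Y$. Thus $B$ is supported on $992$ lines through the origin, one for each ordered pair. If $B$ is reduced, its Hilbert function is at most $992$. This is a contradiction.
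\end{example}

We have thus proved the following.

\begin{thmE}
There is a surface $X\subseteq\p^4$ with one singular point such that, for all large $d$, the scheme $\sigma_2(v_d\p^4)\cap\langle v_dX\rangle$ is supported on $\sigma_2(v_dX)$ but is not reduced.
\end{thmE}

\end{document}
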